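# Error terms in counts of elliptic curves with a cyclic $m$-isogeny over $\mathbb Q$

Claude

*Autonomous unpublished manuscript*

## Abstract

For every $m>5$, we count elliptic curves over $\mathbb Q$ with a cyclic $m$-isogeny and height at most $X$ with an error of $o(X^{1/12})$. This proves, in stronger form, the error bounds conjectured by Molnar and Voight for $m=7$ and by Molnar for $m=10,13,25$. Any zero-free half-plane $\operatorname{Re}s>\Theta$ for $\zeta(s)$ with $\Theta<1$ lowers the exponent below $1/12$. For $m=5$, we obtain the first power-saving error term, $O(X^{1/9+\epsilon})$, and prove the conjectured exponent $1/12$ in mean square. For $m=10,25$, we find negative secondary terms in the counts up to twist, which disprove the error terms suggested for those counts.

# 1. Introduction

We fix notation in §1.1 and state our theorems in §1.2. The method is summarized in §1.3, and §1.4 describes the rest of the paper.

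## 1.1. Motivation and setup

The main term in the count of elliptic curves over $\mathbb Q$ with a cyclic $m$-isogeny is now known for every $m$. For $m\ge5$ the expected error is $O(X^{1/12+\epsilon})$, which is what the squarefree sieve gives for the quadratic twists of a single curve. Our aim is to reach this accuracy when infinitely many twist classes contribute.

Write an elliptic curve $E/\mathbb Q$ as $y^2=x^3+Ax+B$ with $A,B\in\mathbb Z$, where no prime $p$ has both $p^4\mid A$ and $p^6\mid B$. Its *height* is $\max(4|A|^3,27B^2)$. Its *twist height* $\operatorname{twht}(E)$ is the least height of a quadratic twist of $E$.

We use the counting functions of [Mo]. Thus $N_m(X)$ counts the curves of height at most $X$ that admit a cyclic $m$-isogeny over $\mathbb Q$, and $\widetilde N_m(X)$ counts each of them once for every Galois-stable cyclic subgroup of order $m$. The functions $N_m^{\rm tw}(X)$ and $\widetilde N_m^{\rm tw}(X)$ count quadratic twist classes by twist height in the same two ways.

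Throughout, $s=\sigma+it$ and $e(x)=e^{2\pi ix}$, and
$$\mathcal L(X)=(\log X)^{3/5}(\log\log X)^{-1/5}.$$
Implied constants may depend on $m$ and $\epsilon$.

## 1.2. Results

### Main results

**Theorem 1.1.** *Let $m>5$, and let $N$ be $N_m$ or $\widetilde N_m$. There are a polynomial $P$ of degree at most $1$ and a constant $c>0$ such that*
$$N(X)=X^{1/6}P(\log X)+O\big(X^{1/12}e^{-c\mathcal L(X)}\big).$$
*If $\zeta(s)$ has no zeros with $\sigma>\Theta$, for some $\Theta<1$, then the error is $O(X^{1/12-\delta})$ for some $\delta>0$.*

The polynomials $P$ are necessarily those found in [Mo]. The hypothesis of the last sentence, with $\Theta=7/8$, is established in the recent preprint [OAI]. None of our other assertions depends on that preprint.

**Theorem 1.2.** *Let $N$ be $N_5$ or $\widetilde N_5$. There is a quadratic polynomial $P$ such that $\mathcal R(X)=N(X)-X^{1/6}P(\log X)$ satisfies*
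$$\mathcal R(X)\ll X^{1/9+\epsilon}\qquad\text{and}\qquad\Big(\frac1X\int_X^{2X}\mathcal R(x)^2\,dx\Big)^{1/2}\ll X^{1/12+\epsilon}.$$

The pointwise bound $\mathcal R(X)\ll X^{1/12+\epsilon}$, conjectured in [AHPP], remains open. By Theorem 1.1, level $5$ is the only level $m\geq5$ for which this is so.

### Twist results

**Theorem 1.3.** *Both estimates of Theorem 1.2 hold for $N_5^{\rm tw}$ and $\widetilde N_5^{\rm tw}$, with $P$ of degree $1$.*

**Theorem 1.4.** *There are constants $a_{10},a_{25}>0$ and $a'_{10},a'_{25}<0$ such that*
$$N^{\rm tw}_{10}(X)=a_{10}X^{1/12}+a_{10}'X^{1/18}+O(X^{1/20}),$$
$$N^{\rm tw}_{25}(X)=a_{25}X^{1/18}+a_{25}'X^{1/30}+O(X^{1/32}).$$

Hence the error terms $O(X^{1/24+\epsilon})$ and $O(X^{1/36+\epsilon})$ suggested in [Mo, §5.4] are false, and the exponents $1/18$ and $1/30$ proved there are optimal. The signs also show that the deficit observed numerically in [Mo, §5.5] is systematic at these two levels.

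## 1.3. Our approach

The proofs have four steps.

1. We factor the twist minimality defect out of the height zeta function. What remains is a convergent combination of lattice sums with no coprimality conditions.
2. For $6\le m\le9$, we count the twisting parameter together with the lattice point. This is an analogue of the ternary divisor problem, for a region with corners and points of zero curvature. With $Y=X^{1/6}$, exponential sums give an error $O(Y^{1/2-\delta})$.
3. We impose coprimality and squarefreeness last, by convolving with the coefficients of $\zeta(2s)^{-1}$ or $\zeta(2s)^{-2}$. This removes every secondary term of size $Y^{1/2}$.
4. For $m=5$, we expand the lattice sums in Hecke characters of $\mathbb Q(i)$ and continue the height zeta function using the large sieve.

## 1.4. Contents

Section 2 reviews earlier work, and Section 3 develops the tools. Theorem 1.1 is proved for $m=7$ in Section 4 and for the other levels in Section 5. Theorem 1.4 is proved in Section 6, and Theorems 1.2 and 1.3 in Section 7.

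# 2. Historical background

This section records the best earlier estimates and the ideas we borrow.

Boggess and Sankar [BS] found the order of growth of $N_m(X)$ for most levels of genus $0$, including $N_5(X)\asymp X^{1/6}\log^2X$. Phillips [Ph] obtained leading terms for several levels over number fields. Molnar and Voight [MV] treated $m=7$ with error $O(X^{3/20+\epsilon})$, and conjectured $O(X^{1/12+\epsilon})$.

Molnar [Mo] proved the error $O(X^{38/291+\epsilon})$ for $6\le m\le9$, and $O(X^{1/8+\epsilon})$ for $m\in\{10,12,13,16,18,25\}$. He extended the conjecture to $m=10,13,25$. When $X_0(m)$ has positive genus, he deduced the first assertion of Theorem 1.1 from Walfisz's count of squarefree integers [Wa].

Level $5$ was left open in [Mo]. Arango-Piñeros, Han, Padurariu, and Park [AHPP] found the main term of $\widetilde N_5(X)$ with error $O(X^{1/6}(\log X)^{-c})$. Darda and Han [DH] showed that the main terms at the levels of genus $0$ agree with the stacky Batyrev–Manin conjecture.

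The passage through twist classes, and the use of norm forms to describe the defect, come from [MV, Mo]. The angular distribution of Gaussian integers, which goes back to Hecke, was applied to level $5$ in [AHPP]. For angular Fourier expansions of lattice zeta functions, see [Mt]. Our treatment of points of zero curvature is modeled on the estimates of Randol [Ra] and Colin de Verdière [CdV]. The final convolution follows Walfisz.

# 3. Technical preliminaries

We quote the parameterizations in §3.1 and decompose their zeta functions in §3.2. The main lattice point estimate is proved in §3.3. In §3.4 we reduce Theorem 1.1 to a statement about Dirichlet series.

## 3.1. Parameterizing elliptic curves with a cyclic $m$-isogeny

The *twist minimality defect* $\operatorname{tmd}(A,B)$ is the largest integer $n$ with $n^2\mid A$ and $n^3\mid B$. An integral model $y^2=x^3+Ax+B$ has twist height $\max(4|A|^3,27B^2)/\operatorname{tmd}(A,B)^6$. We take the following facts from [Mo], for $m\ge5$.

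**(F1)** [Mo, §§3.2, 3.5] We have $N_m(X)=2\sum_{c\ge1}\mu(c)^2N_m^{\rm tw}(X/c^6)$, and likewise with tildes.

If $X_0(m)$ has genus $0$, there are forms $A,B\in\mathbb Z[a,b]$ of degrees $2d/3$ and $d$, with no common nontrivial real zero, with the following property. Apart from finitely many cusps, the primitive vectors $\pm z\in\mathbb Z^2$ correspond bijectively, via $y^2=x^3+A(z)x+B(z)$, to the objects counted by $\widetilde N^{\rm tw}_m$. Here $d=6$ for $m\le9$, $d=12$ for $m=10,12,13,16$, and $d=18$ for $m=18,25$. Neither form is a constant times a power of a linear form.

**(F2)** [Mo, §§3.2, 4.1, 5.1] For $m=6,8,9$, the forms $A$ and $B$ are coprime. For $m=5,7,10,25$, we have $A=CA'$ and $B=C^{4-r}B'$, where $A',B',C$ are pairwise coprime and $C(a,b)=|a+b\tau|^2$. We put $\kappa=r-6/d$. The values are as follows.

| $m$ | $\tau$ | $r$ | $\kappa$ |
|---|---|---|---|
| $5$ | $i$ | $2$ | $1$ |
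| $7$ | $(1+3\sqrt{-3})/2$ | $3$ | $2$ |
| $10$ | $i$ | $2$ | $3/2$ |
| $25$ | $2i$ | $2$ | $5/3$ |

**(F3)** [Mo, §§1.2, 2.1, 7.2, 8.1] If $d\ge12$, each of $N^{\rm tw}_m(X)$ and $\widetilde N^{\rm tw}_m(X)$ has the form $aX^{1/d}+O(X^{1/d-\delta})$ with $a,\delta>0$. In positive genus both are bounded. They coincide for $m=7,9,10,25$. Finally, $\widetilde N_5^{\rm tw}(X)-N_5^{\rm tw}(X)\ll X^{1/18}$.

**(F4)** [Mo, §§3.2, 7.2] Consider twist classes equipped with an ordered pair of Galois-stable cyclic subgroups of order $m$ whose intersection has order $n$. For $(m,n)=(6,1),(8,1)$ there are finitely many. For $(m,n)=(6,2),(6,3),(8,2)$ they are parameterized as in (F1), with finitely many exceptions, and with $d=18,12,12$ respectively. In these three cases $A$ and $B$ are coprime, because the $j$-map has degree $2d$.

## 3.2. The twist minimality defect

For any of these pairs of forms, write $\operatorname{tmd}(z)=\operatorname{tmd}(A(z),B(z))$ and
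$$F(z)=\max\big(4|A(z)|^3,27B(z)^2\big)^{1/d},\qquad Z(s)=\sum_{z\text{ primitive}}\big(F(z)\operatorname{tmd}(z)^{-6/d}\big)^{-s}.$$
The function $F$ is homogeneous of degree $2$. Up to finitely many terms, $Z(s)/2$ is the sum of $\operatorname{twht}^{-s/d}$ over the objects parameterized.

For $m=5,7,10,25$, we identify $(a,b)$ with $a+b\tau\in\mathbb C$, write $\mathcal O$ for the ring of integers of $\mathbb Q(\tau)$, and put $\Phi(z)=F(z)/|z|^2$. Then $\Phi$ is a positive Lipschitz function of $\arg z$, and $\Phi(-z)=\Phi(z)$.

**Proposition 3.1.** *There are an integer $q>1$ and countably many real numbers $g_j$ and $\ell_j\gg1$ for which the following statements hold when $\sigma>1$.*

*(a) If $A$ and $B$ are coprime, then for suitable classes $z_j\not\equiv0\pmod q$,*
$$Z(s)=\frac1{\zeta(2s)}\sum_jg_j\ell_j^{-s}\sum_{z\equiv z_j\ (q)}F(z)^{-s}.$$
*The series $\sum|g_j|\ell_j^{-x}$ converges for $x>0$.*

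*(b) If $m\in\{5,7,10,25\}$, then for suitable $u_j,v_j\in(\mathcal O/q)^\times$ and complex numbers $\omega_j$ of modulus $1$,*
$$Z(s)=\frac1{\zeta(2s)^{r-2}}\sum_jg_j\ell_j^{-s}Z_j(s),\qquad Z_j(s)=\sum_{\substack{u\equiv u_j\ (q)\\ v\equiv v_j\ (q)}}\big(|u|^2|v|^{2\kappa}\Phi(\omega_juv^r)\big)^{-s}.$$
*The series $\sum|g_j|\ell_j^{-x}$ converges for $x>1/r$.*

*Proof.* Let $S$ consist of $2$, $3$, and the primes dividing the resultant of $A,B$ in case (a), or a pairwise resultant of $A',B',C$ in case (b). Call $z$ *admissible* if it lies in $\mathbb Z^2$ and no prime of $S$ divides both of its coordinates. Let $\operatorname{tmd}_S$ be the $S$-part of the defect. Admissibility and $\operatorname{tmd}_S$ are unchanged when $z$ is multiplied by a rational integer prime to $S$.

In case (a), we have $\operatorname{tmd}=\operatorname{tmd}_S$ on primitive vectors. On admissible vectors $\operatorname{tmd}_S$ is bounded, and hence periodic. The claim follows from
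$$\sum_{z\text{ admissible}}\big(F(z)\operatorname{tmd}_S(z)^{-6/d}\big)^{-s}=Z(s)\,\zeta(2s)\prod_{p\in S}(1-p^{-2s}).$$

We turn to (b). Suppose $p\nmid\gcd(a,b)$, and put $n=\operatorname{ord}_pC(z)$. Then
$$\operatorname{ord}_p\operatorname{tmd}(z)=\Big\lfloor\min\Big(\frac{n+\operatorname{ord}_pA'(z)}2,\ \frac{(4-r)n+\operatorname{ord}_pB'(z)}3\Big)\Big\rfloor.\tag{3.1}$$
For $p\notin S$ this equals $\lfloor n/r\rfloor$. For $p\in S$, at most one of the three valuations exceeds a fixed bound. So (3.1) equals $n/r+O(1)$, and it is determined by $n$ and the class of $z$ modulo a fixed power of $p$.

Let $\mathcal P$ be the set of elements of $\mathcal O$ that are prime to $S$ and congruent to $1$ modulo $(1+i)^3$, or modulo $3$ if $m=7$. Every ideal prime to $S$ has exactly one generator in $\mathcal P$. Thus each nonzero $z\in\mathcal O$ is uniquely $wy$, where $y\in\mathcal P$ and $|w|^2$ is composed of primes in $S$.

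By the preceding remarks, there is a modulus $q$, divisible by $12$ and with set of prime divisors $S$, with the following property. For each $w$, the admissibility of $wy$ and the quantity
$$h_w(y)=|w|^2\operatorname{tmd}_S(wy)^{-6/d}\asymp|w|^{2\kappa/r}$$
depend only on $y\bmod q$.

The vector $z=wy$ is primitive exactly when it is admissible and $y\in\mathcal P^*$, the set of elements of $\mathcal P$ divisible by no rational prime. In that case
$$F(z)\operatorname{tmd}(z)^{-6/d}=\Phi(wy)\,h_w(y)\,\nu(y),$$
where $\nu$ is multiplicative and $\nu(\pi^n)=p^{n-(6/d)\lfloor n/r\rfloor}$ for a prime $\pi$ of norm $p$.

We now use Dirichlet series with coefficients in the monoid algebra $\mathbb R[\mathcal P]$, with its $\ell^1$ norm. Let $p^*=\pm p$ lie in $\mathcal P$, and define $G(s)$ by
$$\sum_{y\in\mathcal P^*}\frac{[y]}{\nu(y)^s}=G(s)\prod_{p\notin S}\Big(1-\frac{[p^*]}{p^{2s}}\Big)^{r-2}\sum_{u,v\in\mathcal P}\frac{[uv^r]}{|u|^{2s}|v|^{2\kappa s}}.\tag{3.2}$$
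At a split prime $p^*=\pi_1\pi_2$, put $x_k=[\pi_k]p^{-s}$ and $y_k=[\pi_k^r]p^{-\kappa s}$. The Euler factor of $G$ is
$$\Big(\sum_{k=1}^2\frac{1+x_k+\dots+x_k^{r-1}}{1-y_k}-1\Big)(1-x_1x_2)^{2-r}\prod_{k=1}^2(1-x_k)(1-y_k).$$
For $r=2$ its linear terms cancel, so it is $1+O(p^{-2\sigma})$. For $r=3$ we have $\kappa=2$. The first factor and the reciprocal of the remaining product are then both
$$1+\sum_k(x_k+x_k^2+y_k)+O(p^{-3\sigma}),$$
so the Euler factor is $1+O(p^{-3\sigma})$. At an inert prime the factor is
$$(1-[p^*]p^{-2s})^{3-r}\big(1-[p^*]^rp^{-2\kappa s}\big)=1+O(p^{-r\sigma}).$$
Hence $G$ converges absolutely for $\sigma>1/r$.

Apply to (3.2) the linear map
$$[y]\longmapsto\sum_{w:\ wy\text{ admissible}}\big(h_w(y)\Phi(wy)\big)^{-s}.$$
The left side becomes $Z(s)$. The map takes the same value at $[y]$ and $[p^*y]$, so the product over $p\notin S$ becomes $\zeta(2s)^{2-r}\prod_{p\in S}(1-p^{-2s})^{2-r}$.

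Now let $j$ run over the choices of $w$, of a term $g[x]\ell^{-s}$ of $G(s)\prod_{p\in S}(1-p^{-2s})^{2-r}$, and of the classes of $u$ and $v$ modulo $q$. Take $\omega_j=wx/|wx|$. The convergence assertion holds because $\sum_w|w|^{-\epsilon}<\infty$. ∎

## 3.3. Lattice points

We use the principle of Lipschitz in the following form. If the boundary of a bounded plane region lies in $O(1)$ curves of total length $\ell$, then the number of points of a fixed lattice in the region is its area divided by the covolume, plus $O(\ell+1)$.

Identify the plane with $\mathbb C$. Let $\Lambda$ be a translate of a lattice, with $0\notin\Lambda$. For $|\omega|=1$, write
$$n(y,\omega)=\#\{u\in\omega\Lambda:F(u)\le y\}=\alpha y+\Delta(y,\omega),$$
where $\alpha$ is the area of $\{F\le1\}$ divided by the covolume. Uniformly in $\omega$,
$$\Delta(y,\omega)\ll\min(y,y^{1/2}).\tag{3.3}$$

We need three standard results on exponential sums. Put $\psi(x)=x-\lfloor x\rfloor-\frac12$.

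**(E1)** [GK, Appendix] For real $x_1,\dots,x_N$ and $H\ge1$,
$$\sum_n\psi(x_n)\ll \frac NH+\sum_{h\le H}\frac1h\Big|\sum_ne(hx_n)\Big|.$$

**(E2)** [Ti, Theorem 5.11] If $\lambda\le|f'''|\le K\lambda$ on an interval of length at most $N$, then the sum of $e(f(n))$ over that interval is $O(K^{1/2}N\lambda^{1/6}+N^{1/2}\lambda^{-1/6}+1)$.

**(E3)** [GK, Chapter 3] If $(k,l)$ is an exponent pair, $I\subseteq[J,2J]$ is an interval, and $|\lambda|J^{-1/2}\asymp T$, then
$$\sum_{c\in I}e(\lambda c^{-1/2})\ll T^kJ^{l-k}+J/T.$$
Applying $j$ A-processes and then one B-process to $(\frac12,\frac12)$ gives the exponent pair
$$\Big(\frac12-\frac{j+1}{2^{j+2}-2},\ \frac12+\frac1{2^{j+2}-2}\Big).$$
By Bourgain [Bo], $(\frac{13}{84}+\epsilon,\frac{55}{84}+\epsilon)$ is an exponent pair. In particular, so is $(0.16,0.66)$.

**Theorem 3.2.** *Let $6\le m\le9$, and put $D(Y,\omega)=\sum_{c\ge1}n(Y/c,\omega)$. There is $\delta>0$ such that*
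$$D(Y,\omega)=\alpha Y\log Y+\beta(\omega)Y+O(Y^{1/2-\delta})$$
*uniformly for $Y>0$ and $|\omega|=1$. Moreover, $\beta(\omega)\ll1$ and $\beta(\omega)-\beta(\omega')\ll|\omega-\omega'|^{1/2}$.*

We do not try to optimize $\delta$.

*Proof.* The estimate is trivial for bounded $Y$, so let $Y$ be large. We suppress $\omega$ from the notation, and $u$ runs over $\omega\Lambda$. Put
$$W=Y^{1/400},\qquad J_0=\lfloor Y^{1/2}/W\rfloor,\qquad V=Y/J_0.$$
The plane is a finite union of closed sectors, on each of which $F$ is a constant times $|P|^{2/\deg P}$ for some $P\in\{A,B\}$. Here $\deg P\le6$.

*Step 1: the hyperbola method.* We first show that
$$\int_0^y\Delta(x)\,dx\ll y\qquad(y\ge1).\tag{3.4}$$
The integral is the error in the midpoint rule for $\max(y-F,0)$, using fundamental parallelograms centered at the points $u$. There are $O(y^{1/2})$ relevant cells meeting the curve $F=y$ or the edge of a sector. Each contributes $O(y^{1/2})$, which bounds the gradient. The other $O(y)$ cells contribute $O(1)$ each, since the second derivatives are bounded. This proves (3.4).

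Splitting at $c=J_0$ gives
$$D(Y)=\sum_{c\le J_0}n(Y/c)+\sum_{F(u)\le V}\Big(\frac Y{F(u)}-\frac12-\psi\Big(\frac Y{F(u)}\Big)-J_0\Big).$$
With $\gamma_0$ denoting Euler's constant, we insert
$$\sum_{c\le J_0}\frac1c=\log J_0+\gamma_0+\frac1{2J_0}+O(J_0^{-2}),\qquad\sum_{F(u)\le V}\frac1{F(u)}=\frac{n(V)}V+\int_0^V\frac{n(y)}{y^2}\,dy.$$
The terms $\pm J_0n(V)$ cancel, as do the terms $\pm\alpha V/2$. By (3.4), $Y\int_V^\infty\Delta(y)y^{-2}dy\ll J_0$. Therefore
$$D(Y)=\alpha Y\log Y+\beta Y+\sum_{c\le J_0}\Delta(Y/c)-\sum_{F(u)\le V}\psi\Big(\frac Y{F(u)}\Big)+O(Y^{1/2}/W),\tag{3.5}$$
where
$$\beta=\alpha\gamma_0+\int_0^1n(y)y^{-2}dy+\int_1^\infty\Delta(y)y^{-2}dy\ll1.$$

*Step 2: the sum of $\psi$.* Let $w$ be $\omega$ times a fixed basis vector of the lattice. On each sector, the third derivative in the direction $w$ is
$$\partial_w^3(1/F)=\frac{Q_w}{FP^3},$$
where $Q_w$ is a form of degree $3\deg P-3\le15$.

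This form is nonzero. Otherwise $1/F$ would be a polynomial on segments parallel to $w$. As $P^2(1/F)^{\deg P}$ is constant, $P$ would then be constant on those segments. It would thus be a constant times a power of a linear form, contrary to (F1).

By compactness, the largest coefficient of $Q_w$ is $\asymp1$ uniformly in $\omega$. Factoring $Q_w$ into linear forms over $\mathbb C$, we see that
$$|Q_w(u)|\gg W^{-30}|u|^{\deg Q_w}$$
outside $O(1)$ sectors of angle $W^{-2}$. Discard the points in these sectors and the points with $F(u)\le Y^{1/2}/W$. This removes $O(Y^{1/2}/W)$ terms.

The remaining points form $O(V^{1/2})$ progressions of difference $w$ and length $O(V^{1/2})$. We may choose them so that on the segment spanned by each, $F$ is smooth and
$$Y^{-1/4}W^{-33}\le|\partial_w^3(Y/F)|\le Y^{-1/4}W^3.$$
For $1\le h\le W^2$, (E2) bounds the sum of $e(hY/F(u))$ over one progression by $O(Y^{5/24}W^{14})$. By (E1), the sum of $\psi$ in (3.5) is
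$$\ll Y^{1/2}/W+Y^{11/24}W^{15}\log Y\ll Y^{1/2}/W.$$

*Step 3: Poisson summation.* Consider a block $J<c\le\min(2J,J_0)$, with $J\ge1/2$. Define $\delta_0$ by $2\delta_0=(2^{600}-2)^{-1}$, and put
$$R=(Y/J)^{1/2}\ge Y^{1/4},\qquad T_0=Y^{1/2+\delta_0},\qquad\rho=R/T_0,\qquad R_c=(Y/c)^{1/2}\pm\rho.$$

Since $F^{1/2}$ is Lipschitz, the indicator of $\{F\le Y/c\}$ lies between the convolutions of the indicators of the two sets $\{F\le R_c^2\}$ with a smooth bump function of mass $1$ and radius $\asymp\rho$. Replacing $Y/c$ by $R_c^2$ changes the total area over the block by $O(JR\rho)=O(Y/T_0)$.

Parameterize the curve $F=1$ by arc length as $x(t)$, and let $\vartheta(t)$ be the direction of its outer normal. For a nonzero vector $\xi$ of the dual lattice, with argument $\theta$, put
$$\phi(t)=\frac{\xi\cdot x(t)}{|\xi|},\qquad G(p)=\sum_cR_c\,e(-|\xi|R_cp),\qquad I(\xi)=\int G(\phi(t))\cos(\vartheta(t)-\theta)\,dt.$$
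Poisson summation and the divergence theorem give
$$\sum_c\Delta(Y/c)\ll\frac Y{T_0}+\max_\pm\sum_{\xi\ne0}\Big(1+\frac{R|\xi|}{T_0}\Big)^{-2}\frac{|I(\xi)|}{|\xi|}.\tag{3.6}$$

*Step 4: the oscillatory integrals.* Cut the curve into finitely many closed analytic arcs, independent of $\xi$, on each of which $\vartheta$ is monotone. Euler's identity shows that $x(t)$ and $x'(t)$ are linearly independent, so $|\phi|+|\phi'|\gg1$. Taking the arcs short enough, we may assume that for every $\xi$ and every arc, either $|\phi|\gg1$ throughout the arc or $|\phi'|\gg1$ throughout the arc.

By (F1), a nonzero level curve of $P$ contains no line. It therefore meets each line with multiplicity at most $6$, and so $\vartheta'$ vanishes to order at most $4$. Let $\Xi\subset\mathbb R/\pi\mathbb Z$ be a finite nonempty set containing the values of $\vartheta$ at the zeros of $\vartheta'$, and let $\|\cdot\|$ denote distance to $\Xi$. Then $|\vartheta'|\gg\|\vartheta\|^{4/5}$. Since $|\phi'|=|\sin(\vartheta-\theta)|$, a change of variable gives
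$$\operatorname{meas}\{t:|\phi'(t)|<\eta\}\ll\min\big(\eta^{1/5},\ \eta\|\theta\|^{-4/5}\big).\tag{3.7}$$

Suppose $R|\xi|\asymp T$, so that $T\gg R$. Let $M$ be the smaller of the bounds in (E3) given by the pairs
$$(0.16,\ 0.66)\qquad\text{and}\qquad\big(\tfrac12-1198\delta_0,\ \tfrac12+2\delta_0\big),$$
the second being the case $j=598$. The function $G$ has the antiderivative
$$G_1(p)=\frac{-1}{2\pi i|\xi|}\sum_ce(-|\xi|R_cp).$$
We always have $G_1\ll RJ/T$. When $|p|\asymp1$, (E3) and partial summation give $G\ll RM$ and $G_1\ll RM/T$.

The set where $|\phi'|\ge\eta$ consists of $O(1)$ intervals. On each of them,
$$\frac{\cos(\vartheta-\theta)}{\phi'}=\pm\cot(\vartheta-\theta)$$
is monotone and $O(1/\eta)$. Integration by parts bounds the contribution of such an interval to $I(\xi)$ by $O(\eta^{-1}\sup|G_1\circ\phi|)$.

Thus the arcs with $|\phi'|\gg1$ contribute $O(RJ/T)$. On the other arcs we use (3.7), with $\eta=T^{-1/2}$ or $\eta=T^{-5/6}$. We obtain
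$$I(\xi)\ll\frac{RJ}T+RM\min\big(T^{-1/2}\|\theta\|^{-4/5},\ T^{-1/6}\big).\tag{3.8}$$

Put $H=T/R$. Among the vectors with $|\xi|\asymp H$, there are $O(H)$ within distance $1$ of a line through the origin with direction in $\Xi$. For these we use the second bound in the minimum. Over the others,
$$\sum\|\theta\|^{-4/5}\ll\sum_{1\le k\ll H}H(k/H)^{-4/5}\ll H^2.$$
Hence
$$\sum_{R|\xi|\asymp T}\frac{|I(\xi)|}{|\xi|}\ll J+T^{1/2}M+RT^{-1/6}M\ll J+T^{1-1198\delta_0}J^{1200\delta_0}+Y^{1/2}T^{-1/150}.$$

We have $J\le Y^{1/2-1/400}$, and the last term is $O(Y^{1/2-1/600})$. At $T=T_0$, the middle term is at most $Y$ to the power
$$\big(\tfrac12+\delta_0\big)(1-1198\delta_0)+1200\delta_0\big(\tfrac12-\tfrac1{400}\big)\le\tfrac12-\delta_0.$$
Summing (3.6) over dyadic $T$ and $J$, we find
$$\sum_{c\le J_0}\Delta(Y/c)\ll Y^{1/2-\delta_0}\log^2Y.$$
Together with (3.5) and Step 2, this proves the asymptotic formula.

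*Step 5: continuity of $\beta$.* Let $\eta=|\omega-\omega'|$ be small. Since $F(\omega'u)=(1+O(\eta))F(\omega u)$, the number $D(Y,\omega')$ lies between two values $D((1\pm O(\eta))Y,\omega)$. Taking $Y=\eta^{-2}$ gives $\beta(\omega)-\beta(\omega')\ll\eta\log(1/\eta)$. ∎

## 3.4. Analytic ingredients

Consider a series $\sum a_\lambda\lambda^{-s}$, where $\lambda$ runs over positive real numbers bounded away from $0$. We call it *regular* if $\sum_{\lambda\le Y}|a_\lambda|\ll Y^2$ and, for some constants $\alpha,\beta,\gamma$ and some $0<\delta<1/6$,
$$\sum_{\lambda\le Y}a_\lambda=\alpha Y\log Y+\beta Y+\gamma Y^{1/2}+O(Y^{1/2-\delta})\qquad(Y>0).\tag{3.9}$$
This estimate is automatic for bounded $Y$.

Suppose the series $R_j(s)$ are regular, uniformly in $j$ and with bounded $\alpha,\beta,\gamma$. If $\ell_j\gg1$ and $\sum|g_j|\ell_j^{-x}<\infty$ for $x>1/3$, then summing (3.9) shows that $\sum g_j\ell_j^{-s}R_j(s)$ is regular.

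Let $\mathcal E(x)$ denote $e^{-c\mathcal L(x)}$, or $x^{-c}$ if we assume a zero-free half-plane as in Theorem 1.1. Here $c>0$ is sufficiently small.

**Lemma 3.3.** *If $R(s)$ is regular and $k\in\{1,2\}$, then the summatory function of $R(s)/\zeta(2s)^k$ is*
$$\alpha'Y\log Y+\beta'Y+O\big(Y^{1/2}\mathcal E(Y)\big)$$
*for some constants $\alpha',\beta'$.*

*Proof.* Write $\zeta(s)^{-k}=\sum\mu_k(n)n^{-s}$ and $M_k(x)=\sum_{n\le x}\mu_k(n)$. The bound $M_1(x)\ll x\mathcal E(x)$ is Walfisz's theorem [Wa] in the first case. In the second case it is the classical estimate $M_1(x)\ll x^{\Theta+\epsilon}$. The hyperbola method gives $M_2(x)\ll x\mathcal E(x)$ with a smaller $c$.

By partial summation, after decreasing $c$ again, $\sum_{n>x}\mu_k(n)/n\ll\mathcal E(x)$. The complete series $\sum\mu_k(n)/n$ vanishes, since $\zeta$ has a pole at $1$.

Let $\mathcal A$ be the summatory function of $R$. We must estimate $\sum_n\mu_k(n)\mathcal A(Y/n^2)$. Let $1\le Q\le Y^{1/2}$ and $x=(Y/Q)^{1/2}$. The terms with $n>x$ contribute
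$$\sum_{\lambda<Q}a_\lambda\big(M_k(\sqrt{Y/\lambda})-M_k(x)\big)\ll Q^2Y^{1/2}\mathcal E(Y^{1/4}).$$

For $n\le x$ we insert (3.9). The errors total $O(Y^{1/2}Q^{-\delta}\log Y)$. Extending the three main sums to all $n$ costs $O((QY)^{1/2}\mathcal E(Y^{1/4})\log Y)$, and the completed sum multiplying $\gamma Y^{1/2}$ is zero. Take $Q=\mathcal E(Y^{1/4})^{-1/3}$ and decrease $c$ once more. ∎

Call a multiset of twist classes *sparse* if its counting function is $\gamma X^{1/12}+O(X^{1/12-\delta})$ for some $\gamma\ge0$ and $\delta>0$.

**Lemma 3.4.** *If $E$ runs over a sparse multiset, then $\zeta(s)\sum_E\operatorname{twht}(E)^{-s/6}$ is regular.*

*Proof.* The numbers $\lambda=\operatorname{twht}(E)^{1/6}$ have counting function $\gamma y^{1/2}+O(y^{1/2-\delta})$ for some small $\delta>0$. The summatory function in question is
$$\sum_\lambda\lfloor Y/\lambda\rfloor=Y\sum_\lambda\lambda^{-1}-\sum_\lambda\{Y/\lambda\}.$$
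Let $Q=Y^{\delta/2}$. The terms of the last sum with $\lambda\le Y/Q$ contribute $O((Y/Q)^{1/2})$. For the rest, apply partial summation on each of the $O(Q)$ intervals where $\{Y/y\}$ is monotone. They contribute
$$\frac\gamma2Y^{1/2}\int_0^Q\{x\}x^{-3/2}\,dx+O(QY^{1/2-\delta}).$$
Extending the integral to infinity costs $O((Y/Q)^{1/2})$. ∎

For $N=N_m$ or $\widetilde N_m$, let $L^{\rm tw}(s)$ be the sum of $\operatorname{twht}^{-s/6}$ over the corresponding twist classes, with the corresponding multiplicities. By (F1), $N(Y^6)$ is the summatory function of
$$L(s)=\frac{2\zeta(s)L^{\rm tw}(s)}{\zeta(2s)}.\tag{3.10}$$
Lemma 3.3 now gives the following criterion.

**Corollary 3.5.** *If $\zeta(s)L^{\rm tw}(s)=R_1(s)+R_2(s)/\zeta(2s)$ with $R_1$ and $R_2$ regular, then Theorem 1.1 holds for $N$.*

Changing finitely many terms of $L^{\rm tw}$ does not affect this hypothesis.

# 4. Counting elliptic curves with a cyclic $m$-isogeny for $m=7$

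In this section we sum Theorem 3.2 over the variable $v$ of Proposition 3.1(b). This produces a term of size $Y^{1/2}$, which Lemma 3.3 then removes.

**Lemma 4.1.** *For $m=7$, the series $\zeta(s)Z_j(s)$ are regular, uniformly in $j$ and with bounded $\alpha,\beta,\gamma$.*

*Proof.* Take $\Lambda=u_j+q\mathcal O$; there are finitely many such sets. For $v\in\mathbb C^\times$, put $y_v=Y|v|^{-4}$ and $\omega_v=\omega_j(v/|v|)^3$. The summatory function of $\zeta(s)Z_j(s)$ is
$$\sum_{v\equiv v_j\ (q)}D(y_v,\omega_v).$$
Write $D(y_v,\omega_v)=f_0(v)+f(v)$, where $f_0(v)=y_v(\alpha\log y_v+\beta(\omega_v))$. The sum of $f_0(v)$ has the form $\alpha'Y\log Y+\beta'Y$, with bounded coefficients.

Normalize area $dv$ so that $q\mathcal O$ has covolume $1$. By Theorem 3.2, $f(v)\ll y_v^{1/2-\delta}$, and $f=-f_0$ for large $|v|$. Hence $f$ is integrable, and scaling gives
$$\int_{\mathbb C}f(v)\,dv=\gamma Y^{1/2},\qquad\gamma\ll1.$$
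It remains to compare the sum of $f$ with its integral for large $Y$. Put $U=Y^{9/40}$.

Over $|v|\le U$, both the sum and the integral are $O(Y^{1/2-\delta}U^{4\delta})=O(Y^{1/2-\delta/10})$.

For $|v|>U$ we have $y_v<Y^{1/10}$, so only $O(Y^{1/10}\log Y)$ pairs $(c,u)$ are ever counted by $D(y_v,\omega_v)$. A given pair is counted when
$$U<|v|\le\big(Y/cF(\omega_vu)\big)^{1/4}.$$
The boundary of this region lies in two curves of length $O(Y^{1/4})$. So the sum and the integral of $D(y_v,\omega_v)$ over $|v|>U$ differ by $O(Y^{7/20}\log Y)$.

By the continuity estimate for $\beta$, the function $f_0$ varies by $O(y_v(1+|\log y_v|)|v|^{-1/2})$ on a lattice cell near $v$. The cells meeting $|v|=U$ contribute $O(UY^{1/10}\log Y)$. So the sum and the integral of $f_0$ over $|v|>U$ differ by
$$O\big((YU^{-5/2}+UY^{1/10})\log Y\big)=O(Y^{7/16}\log Y).$$
Each of these errors saves a power of $Y$ over $Y^{1/2}$. ∎

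*Proof of Theorem 1.1 for $m=7$.* By Proposition 3.1(b) with $r=3$ and Lemma 4.1, the series $\zeta(s)\zeta(2s)Z(s)$ is regular. By (F1) and (F3), $L^{\rm tw}$ differs from $Z/2$ by finitely many terms, for both $N_7$ and $\widetilde N_7$. Corollary 3.5 applies. ∎

# 5. Counting elliptic curves with a cyclic $m$-isogeny for the remaining $m>5$

Here we finish the proof of Theorem 1.1. The only new issue is that a curve may have several cyclic isogenies of degree $6$ or $8$.

*Proof of Theorem 1.1 for $m\ne7$.* If $m\ge10$, the relevant multisets of twist classes are sparse by (F3). Lemma 3.4 and Corollary 3.5 give the result.

Let $m\in\{6,8,9\}$. Proposition 3.1(a) and Theorem 3.2 show that $\zeta(s)\zeta(2s)Z(s)$ is regular. This proves the theorem for $\widetilde N_m$, and hence for $N_9$.

For $m=6,8$ and a curve $E$ admitting a cyclic $m$-isogeny, let $k(E)$ be the number of Galois-stable cyclic subgroups of order $m$. Let $p_n(E)$ be the number of ordered pairs of them with intersection of order $n$. By (F4), we may discard the finitely many twist classes with $p_1(E)>0$.

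Suppose $m=6$. There are one or three stable subgroups of order $2$. There are one or two of order $3$, since a third would force Galois to act on $E[3]$ by scalars, contrary to the Weil pairing. As $p_1(E)=0$, one of these two numbers is $1$. In each case
$$1=k(E)-\tfrac12p_2(E)-\tfrac13p_3(E).$$

Suppose $m=8$. A cyclic subgroup of order $4$ lies in exactly two cyclic subgroups of order $8$, and if one of them is stable then so is the other. As $p_1(E)=0$, all the stable cyclic subgroups of order $8$ contain the same point of order $2$. Hence $(k(E),p_2(E))$ is $(2,0)$ or $(4,8)$, and
$$1=\tfrac12k(E)-\tfrac18p_2(E).$$

By Lemma 3.4 and Corollary 3.5, it now suffices to show that the three infinite families in (F4) are sparse. Proposition 3.1(a) and (3.3) show that their counting functions have the form $aX^{1/d}+O(X^{1/(2d)}\log X)$, with $d=12$ or $18$. They are therefore sparse. ∎

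# 6. Counting twist classes with a cyclic $m$-isogeny for $m=10,25$

We first determine the defect at $2$ and $5$, and then prove Theorem 1.4. The local computation is needed only for the sign of the secondary term.

## 6.1. The twist minimality defect for $m=10,25$

**Lemma 6.1.** *Let $m\in\{10,25\}$. In the notation of the proof of Proposition 3.1(b), the admissibility of $wy$ and the value $h_w(y)=h_w$ are independent of $y\in\mathcal P$.*

*Proof.* Since $y\equiv1\pmod2$, the element $y$ is a unit of $\mathbb Z[\tau]\otimes\mathbb Z_p$ for every $p\in S$. Multiplication by $y$ therefore preserves admissibility, in both directions, as well as $\operatorname{ord}_pC$. It also preserves the parity of the coordinate $a$ of $z=a+b\tau$.

For $p\ne2,5$, we have $\operatorname{ord}_p\operatorname{tmd}(z)=\lfloor\operatorname{ord}_pC(z)/2\rfloor$ by [Mo, §5.2].

For $p=2$, substitution in the polynomials of [Mo, §3.2] shows that the defect is odd when $a$ is odd. When $a$ is even, its $2$-part is $2$ for $m=10$ and $4$ for $m=25$.

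For $p=5$, put $(t_0,n_0,n_1)=(-2,5,7)$ if $m=10$, and $(t_0,n_0,n_1)=(1,9,13)$ if $m=25$. Expanding the same polynomials at $t_0$ shows that:

- $A'(t,1)\equiv-3(t-t_0)^{\deg A'}\pmod5$;
- $5^{-n_0}A'(t_0+5x,1)$ lies in $\mathbb Z[x]$ and is a nonzero constant modulo $5$;
- $5^{-n_1}B'(t_0+5x,1)$ lies in $\mathbb Z[x]$.

Let $n=\operatorname{ord}_5C(z)$. If $a\equiv t_0b\pmod5$, then $n\ge1$, and (3.1) equals $\lfloor(n+n_0)/2\rfloor$. Otherwise it equals $\lfloor n/2\rfloor$. The congruence says that $z$ is divisible by a specified prime above $5$, so it depends only on $w$. ∎

## 6.2. Estimates for twist classes for $m=10,25$

*Proof of Theorem 1.4.* In this proof $Y=X^{1/d}$. Recall that $1<\kappa<2$, and put $\rho=3/(2\kappa+2)$, so that $1/2<\rho<1/\kappa$.

Take $\Lambda=u_j+q\mathcal O$ and $\omega_v=\omega_j(v/|v|)^2$. The summatory function of $Z_j$ is
$$\alpha Y\sum_{v\equiv v_j\ (q)}|v|^{-2\kappa}+\sum_{v\equiv v_j\ (q)}\Delta(Y|v|^{-2\kappa},\omega_v).$$
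As in Lemma 4.1, we compare the second sum with its integral. By (3.3) the integral converges, and by scaling it equals $\gamma_jY^{1/\kappa}$ with $\gamma_j\ll1$. Rotating $v$ shows that $\gamma_j$ does not depend on $\omega_j$.

Let $Y\ge1$ and $U=Y^{1/(2\kappa+2)}$. Over $|v|\le U$, both the sum and the integral are $O(Y^{1/2}U^{2-\kappa})=O(U^3)$.

Over $|v|>U$, the function $n(Y|v|^{-2\kappa},\omega_v)$ counts only points with $|u|\ll U$. Applying the principle of Lipschitz in $v$ for each such $u$ gives a total discrepancy
$$\ll\sum_{|u|\ll U}(Y/|u|^2)^{1/(2\kappa)}\ll U^3.$$
The discrepancy for $\alpha Y|v|^{-2\kappa}$ is $O(YU^{1-2\kappa})=O(U^3)$.

Thus the second sum is $\gamma_jY^{1/\kappa}+O(Y^\rho)$. This estimate is trivial for $Y\le1$. As $\rho>1/2$, we may sum over $j$, and the summatory function of $Z$ is
$$2a_mY+2a_m'Y^{1/\kappa}+O(Y^\rho)\tag{6.1}$$
for certain constants $a_m,a_m'$. By (F1) and (F3), this gives the two asymptotic formulas, with $a_m>0$.

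It remains to show that $a_m'<0$. Replacing $\Phi(z)$ by $\Phi(\omega z)$ in the definition of $Z$ multiplies every $\omega_j$ by $\omega$ and changes nothing else in Proposition 3.1(b). So (6.1) continues to hold, uniformly in $\omega$ and with the same coefficients. It therefore holds for the average $\overline Z$ of these series over $|\omega|=1$. Consequently $\overline Z$ is meromorphic for $\sigma>\rho$, with residue $2a_m'/\kappa$ at $s=1/\kappa$.

On the other hand, Lemma 6.1 and (3.2), with each $[y]$ replaced by $1$, give
$$\overline Z(s)=\Big(\frac1{2\pi}\int_0^{2\pi}\Phi(e^{i\theta})^{-s}d\theta\Big)\Big(\sum_{w\text{ admissible}}h_w^{-s}\Big)\,G(s)\,\zeta^S_{\mathbb Q(i)}(s)\,\zeta^S_{\mathbb Q(i)}(\kappa s).$$
The superscript indicates that the Euler factors above $S$ are omitted.

At $s=1/\kappa$ the first two factors are positive. So is $G$, being an absolutely convergent product of positive Euler factors. The last factor has a simple pole with positive residue. Finally, $\zeta_{\mathbb Q(i)}(s)=\zeta(s)L(s,\chi_{-4})$ is negative for $0<s<1$. Hence $a_m'<0$. ∎

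# 7. Counting elliptic curves with a cyclic $m$-isogeny for $m=5$

In §7.1 we continue $Z(s)$ to $\sigma>1/2$ and bound it there. In §7.2 we deduce Theorems 1.2 and 1.3. Throughout §7.1, $T=|t|+2$.

## 7.1. $L$-series

Put
$$b_k(s)=\frac1{2\pi}\int_0^{2\pi}\Phi(e^{i\theta})^{-s}e^{-ik\theta}\,d\theta.$$

**Lemma 7.1.** *For $1/2\le\sigma\le2$, we have $b_k(s)\ll T^{-1/2}$. There is a constant $K_0\geq1$ such that $b_k(s)\ll T/k^2$ when $|k|\ge K_0T$.*

*Proof.* For $m=5$, the forms in (F2) are
$$A'=-3(a^2+114ab+124b^2),\qquad B'=2(a^2-261ab-2501b^2).$$
Both are indefinite, and $C=1$ on the unit circle. The circle is therefore a finite union of closed arcs, on each of which $f(\theta)=\log\Phi(e^{i\theta})$ is smooth and has the form
$$\text{constant}+\lambda\log|\sin(\theta-\theta_1)\sin(\theta-\theta_2)|,\qquad\lambda\in\{\tfrac12,\tfrac13\}.$$
Hence $f''\le-2/3$ on each arc. Van der Corput's second derivative test for integrals, with phase $tf(\theta)+k\theta$, gives the first bound.

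Since $f$ is continuous, integration by parts gives
$$b_k(s)=\frac{-s}{2\pi ik}\int_0^{2\pi}f'e^{-\sigma f}e^{-i(tf+k\theta)}\,d\theta.$$
If $|k|\ge K_0T$ with $K_0$ large, then $|tf'+k|\asymp|k|$. A second integration by parts on each arc shows that the integral is $O(1/|k|)$. ∎

For $u_0\in(\mathbb Z[i]/q)^\times$, put
$$\zeta_k(s;u_0)=\sum_{u\equiv u_0\ (q)}(u/|u|)^k|u|^{-2s}.$$
The following mean value estimate is of a standard kind; we include the proof.

**Lemma 7.2.** *The function $\zeta_k(s;u_0)$ is entire, apart from a simple pole at $s=1$ when $k=0$. If $1/2\le\sigma\le2$, $|s-1|\gg1$, and $K\ge T$, then*
$$\sum_{|k|\le K}|\zeta_k(s;u_0)|^2\ll K^{1+\epsilon}.$$

*Proof.* By orthogonality, and after removing finitely many bounded Euler factors, it suffices to treat
$$L_k(s)=\sum_{u\neq0}\chi(u)(u/|u|)^k|u|^{-2s},$$
where $\chi$ is a primitive character modulo a divisor of $q$. This series is either zero or four times a primitive Hecke $L$-function, with bounded conductor and gamma factor $\Gamma(s+|k|/2)$. This gives the continuation. The convexity bound handles $k=0$.

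For $0<|k|\le K$, the analytic conductor is $O(K^2)$. The approximate functional equation [IK, Theorem 5.3 and Proposition 5.4], with its weights written as Mellin integrals, gives
$$L_k(\tfrac12+it)\ll1+K^\epsilon\int_{\mathbb R}\Big|\sum_{0<|u|^2\le K^{1+\epsilon}}\frac{\chi(u)e^{ik\arg u}}{|u|^{1+2\epsilon+2i(t+x)}}\Big|e^{-x^2/2}\,dx.$$

Group together the positive integer multiples of each primitive vector $u'$. The resulting coefficient of $e^{ik\arg u'}$ is $O(1/|u'|)$ and is independent of $k$. Distinct primitive vectors in this range have arguments at least $K^{-1-\epsilon}$ apart, since their determinant is a nonzero integer unless they are opposite. The large sieve inequality [IK, Theorem 7.7] therefore bounds the sum over $k$ of the squared modulus of the inner sum by
$$\ll K^{1+\epsilon}\sum_{u'}|u'|^{-2}\ll K^{1+\epsilon}\log K.$$
This proves the lemma for $\sigma=1/2$.

For other $\sigma$, let $\sum|a_k|^2=1$ and consider
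$$(K+s)^{-1/2-\epsilon}\sum_{0<|k|\le K}a_kL_k(s).$$
This function is $O(1)$ on the whole line $\sigma=1/2$, by the case just proved with $K+T$ in place of $K$. It is also $O(1)$ on $\sigma=2$. By the Phragmén–Lindelöf principle it is $O(1)$ in the strip. Taking the supremum over $(a_k)$ completes the proof. ∎

**Proposition 7.3.** *For $m=5$, the function $Z(s)$ continues holomorphically to $\sigma>1/2$, apart from a pole of order at most $2$ at $s=1$. It has polynomial growth in closed vertical strips there. For fixed $\sigma\in(1/2,1)$,*
$$Z(\sigma+it)\ll T^{1-\sigma+\epsilon}.$$

*Proof.* We have $r=2$ and $\kappa=1$. Expanding $\Phi^{-s}$ in its Fourier series gives, for $\sigma>1$,
$$Z_j(s)=\sum_{k\in\mathbb Z}b_k(s)\,\omega_j^k\,\zeta_k(s;u_j)\,\zeta_{2k}(s;v_j).$$
Now let $1/2\le\sigma\le2$ and $|s-1|\gg1$, and apply Lemmas 7.1 and 7.2 with the Cauchy–Schwarz inequality. The terms with $|k|\le K_0T$ contribute $O(T^{1/2+\epsilon})$. Those with $|k|\asymp K\ge K_0T$ contribute $O(TK^{-1+\epsilon})$.

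So the series converges locally uniformly, only the term $k=0$ has a pole, and $Z_j(s)\ll T^{1/2+\epsilon}$ uniformly in $j$. Proposition 3.1(b) now gives the continuation of $Z$, together with the bound $Z(s)\ll T^{1/2+\epsilon}$ for $\sigma\ge1/2+\epsilon$, away from the pole. Since $Z$ is bounded on $\sigma=1+\epsilon$, the last assertion follows from the Phragmén–Lindelöf principle. ∎

## 7.2. Estimates for twist classes and rational isomorphism classes for $m=5$

*Proof of Theorems 1.2 and 1.3.* By (F1) and (F3), for either choice of multiplicities, $L^{\rm tw}(s)-Z(s)/2$ is a Dirichlet series converging absolutely for $\sigma>1/3$. Thus Proposition 7.3 applies to $L^{\rm tw}$.

By (3.10), $L$ is holomorphic for $\sigma>1/2$, apart from a pole at $s=1$ whose order is one more than that of $L^{\rm tw}$.

Let $\mathcal D$ be $L$ or $L^{\rm tw}$, and let $\mathcal A(Y)$ be its summatory function. Put
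$$\mathcal M(Y)=\operatorname*{res}_{s=1}\frac{\mathcal D(s)Y^s}s,\qquad\mathcal S(Y)=\mathcal A(Y)-\mathcal M(Y).$$
Fix $\sigma\in(1/2,1)$. On this line $1/\zeta(2s)$ is bounded and $\zeta(s)$ has bounded mean square. Proposition 7.3 therefore gives
$$\int_{-T}^T|\mathcal D(\sigma+it)|^2\,dt\ll T^{3-2\sigma+\epsilon}\qquad(T\ge1).\tag{7.1}$$
The exponent is less than $2$ when $\epsilon$ is small.

Let $\varphi\geq0$ be a smooth function of mass $1$ supported in $[-1,1]$, and put $\widehat\varphi(s)=\int\varphi(x)e^{sx}dx$. For $0<\eta<1$ and any function $f$, write
$$f_\eta(Y)=\int f(Ye^{\eta x})\varphi(x)\,dx.$$
In vertical strips, $\widehat\varphi(\eta s)\ll_k(1+\eta|t|)^{-k}$ for every $k$. Mellin inversion and a contour shift give
$$\mathcal S_\eta(Y)=\frac1{2\pi i}\int_{(\sigma)}\mathcal D(s)\,\widehat\varphi(\eta s)\,Y^s\,\frac{ds}s.\tag{7.2}$$

By (7.1) and the Cauchy–Schwarz inequality on dyadic intervals, $\mathcal S_\eta(Y)\ll Y^\sigma\eta^{-1/2}$. Since $\mathcal A$ is nondecreasing,
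$$\mathcal A_\eta(Ye^{-\eta})\le\mathcal A(Y)\le\mathcal A_\eta(Ye^\eta).$$
Therefore
$$\mathcal S(Y)\ll Y^\sigma\eta^{-1/2}+\eta Y\log^2Y.$$
Taking $\eta=Y^{-1/3}$ and $\sigma=1/2+\epsilon$ gives $\mathcal S(Y)\ll Y^{2/3+\epsilon}$. With $Y=X^{1/6}$, this is the pointwise estimate.

Next, Plancherel's theorem applied to (7.2), together with (7.1), gives
$$\int_0^\infty\mathcal S_\eta(Y)^2\,\frac{dY}{Y^{1+2\sigma}}\ll\int_{\mathbb R}\frac{|\mathcal D(\sigma+it)|^2}{1+t^2}\,dt\ll1,$$
uniformly in $\eta$. As $\eta\to0$, we have $\mathcal S_\eta\to\mathcal S$ almost everywhere. By Fatou's lemma, the same bound holds for $\mathcal S$. In particular
$$\int_Y^{2Y}\mathcal S(y)^2\,\frac{dy}y\ll Y^{1+2\epsilon},$$
which is the mean square estimate.

Finally, $N_5(X)\asymp X^{1/6}\log^2X$ by [BS], and $\widetilde N_5\ge N_5$. So the pole of $L$ has order exactly $3$, and that of $L^{\rm tw}$ has order exactly $2$. This gives the stated degrees of $P$. ∎
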